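\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{Not}[Def]{Notations}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\mbN}{\mathbb{N}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\ASupp}{ASupp}

\title{Realizing atom spectra by appending and deleting arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10 (Primary), 18E35, 16G20, 54D10 (Secondary)}
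\keywords{Atom spectrum; Grothendieck category; partially ordered set; quiver; $T_D$-space}

\begin{document}

\begin{abstract}
We give a short proof of Kanda's theorem that every partially ordered set, with its Alexandroff topology, is the atom spectrum of a Grothendieck category. The proof rests on three elementary lemmas about paths in a quiver. The same lemmas show that the atom spectra of Grothendieck categories are exactly the topological spaces in which every point is locally closed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our purpose is to give a simple construction of Grothendieck categories with prescribed atom spectrum. The atom spectrum $\ASpec\mcA$ of a Grothendieck category $\mcA$ was defined by Storrer \cite{Storrer} for module categories and by Kanda \cite{Kanda1} in general. It is a Kolmogorov space, so it is partially ordered by specialization. When $\mcA$ is the category of modules over a commutative ring $R$, this ordered set is $\Spec R$ under inclusion.

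By work of Hochster \cite{Hochster} and Speed \cite{Speed}, the ordered sets of the form $\Spec R$ are the inverse limits of finite ordered sets. Kanda discovered that no restriction remains for Grothendieck categories.

\begin{Thm}[{Kanda \cite[Theorem 1.2]{Kanda2}}; Theorem \ref{Thm:Poset}]\label{Thm:IntroPoset}\leavevmode
\begin{enumerate}
\item For every Kolmogorov Alexandroff space $X$, there is a Grothendieck category $\mcA$ with $\ASpec\mcA$ homeomorphic to $X$.
\item For every partially ordered set $P$, there is a Grothendieck category $\mcA$ with $\ASpec\mcA$ order isomorphic to $P$.
\end{enumerate}
\end{Thm}

The proof in \cite[Theorem 7.27]{Kanda2} is the only earlier one known to us; the variant in \cite{Kanda3} obtains further properties for finite $P$. That proof well-orders $P$ and builds uniserial modules from a colored quiver with lexicographically ordered vertices and four families of arrows. Their submodules are sorted into five types. The last type comes from infinite ascending chains in $P$, and a translation symmetry is built into the quiver to prevent it from producing atoms. The remaining unwanted atoms are removed by means of a theorem on atom spectra of quotient categories.

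Our proof needs no well-ordering, no classification of submodules, and no theorem on spectra of quotient categories, and infinite chains never have to be considered. For each $p<q$ and each $n\in\mbN$, we take an arrow $p\to q$ of \emph{level} $n$. We place a copy of the space of paths at each level, and map each copy identically to the higher ones. The construction is governed by one rule:
\begin{quote}
\emph{the last arrow of a path may be deleted at every level, but an arrow may be appended only at its own level.}
\end{quote}
We then disregard whatever vanishes in the direct limit over the levels. All atoms of the resulting category are found in a single step, by choosing a shortest element that survives in the limit (Lemma \ref{Lem:Shortest}).

The construction works for any quiver and any directed set of levels without a maximal element. This lets us determine which topological spaces are atom spectra, a problem left open in \cite[section 1]{Kanda2}. Following Aull and Thron \cite{AullThron}, a space is called a \emph{$T_D$-space} if each point $p$ has an open neighborhood $U$ such that $U\setminus\{p\}$ is open.

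\begin{Thm}[Proposition \ref{Prop:TD} and Theorem \ref{Thm:TD}]\label{Thm:IntroTD}
A topological space is homeomorphic to the atom spectrum of a Grothendieck category if and only if it is a $T_D$-space.
\end{Thm}

We keep two ideas from \cite{Kanda2}. One is to generate a category by explicit representations and then pass to a quotient. The other is to index bases by chains in $P$ decorated with integers, so that the object attached to $q$ occurs infinitely often in the one attached to $p<q$. Operators that append and delete arrows are standard for Cohn and Leavitt path algebras (\cite{AAS}, \cite{Chen}). Our quotient is modeled on the quotient of graded modules by torsion modules (\cite{ArtinZhang}), and Lemma \ref{Lem:Shortest} adapts the usual search for a highest weight vector. The levels used for Theorem \ref{Thm:IntroTD} come from Pervin's quasi-uniformity \cite{Pervin}. A class of Hausdorff spaces, the sober spaces retopologized by the Skula topology, was realized by Harsu and Hyry \cite{HarsuHyry} through categories of sheaves. Our functors $S_p$ play the role that stalks play for sheaves.

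Section \ref{sec:Atom} fixes the definitions. Section \ref{sec:Construction} contains the construction and the whole proof of Theorem \ref{Thm:IntroPoset}. The last two sections are further applications. We prove Theorem \ref{Thm:IntroTD} in section \ref{sec:Topology}, and in section \ref{sec:Example} we reprove Kanda's result on categories without atoms.

\begin{Not}
Throughout, $K$ is a field, $\Mod K$ is the category of $K$-vector spaces, and $\mbN=\{0,1,2,\ldots\}$. Paths in a quiver are finite and are written from left to right. The trivial path at a vertex $p$ is $e_p$. Operators attached to arrows act on the right.
\end{Not}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Atom spectrum}\label{sec:Atom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects the definitions and the standard facts on quotient categories that we use. A \emph{Grothendieck category} is an abelian category with a generator and exact direct limits. A nonzero object is \emph{uniform} if any two of its nonzero subobjects have nonzero intersection.

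\begin{Def}[\cite{Kanda1}]
Let $\mcA$ be a Grothendieck category.
\begin{enumerate}
\item A nonzero object $H$ is \emph{monoform} if, whenever $0\neq L\subset H$, no nonzero subobject of $H$ embeds in $H/L$.
\item Two monoform objects are \emph{atom-equivalent} if they have isomorphic nonzero subobjects. The class $\overline{H}$ of $H$ is called an \emph{atom}, and $\ASpec\mcA$ is the set of atoms.
\item For an object $Y$, the set $\ASupp Y$ consists of the classes of the monoform subquotients of $Y$.
\item A subset $\Phi\subset\ASpec\mcA$ is \emph{open} if each atom in $\Phi$ has a representative $H$ with $\ASupp H\subset\Phi$.
\end{enumerate}
\end{Def}

Atom equivalence is an equivalence relation, and the open subsets form a topology (\cite[Propositions 2.8 and 3.8]{Kanda1}). It is immediate from the definitions that a nonzero subobject of a monoform object is monoform and represents the same atom, and that each $\ASupp Y$ is open.

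The \emph{specialization order} of a Kolmogorov space (that is, a $T_0$-space) is defined by letting $x\leq y$ if every open set containing $x$ contains $y$. A space is \emph{Alexandroff} if arbitrary intersections of open sets are open. The open sets of a Kolmogorov Alexandroff space are exactly the upward closed sets for its specialization order. Conversely, the upward closed subsets of a partially ordered set form a Kolmogorov Alexandroff topology whose specialization order is the given order.

\begin{Thm}[{Gabriel \cite[Chapter III, \S1 and \S4]{Gabriel}}]\label{Thm:Gabriel}
Let $\mcC$ be a Grothendieck category and $\mcX$ a full subcategory closed under subobjects, quotients, extensions, and direct sums. Then $\mcC/\mcX$ is a Grothendieck category, and the canonical functor $F\colon\mcC\to\mcC/\mcX$ has the following properties.
\begin{enumerate}
\item $F$ is exact and surjective on objects, and $F(V)=0$ if and only if $V\in\mcX$.
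\item Every subobject of $F(V)$ is of the form $F(L)$ for a subobject $L$ of $V$.
\item An exact functor $\mcC\to\Mod K$ that vanishes on $\mcX$ is the composite of $F$ and an exact functor $\mcC/\mcX\to\Mod K$.
\end{enumerate}
\end{Thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of Grothendieck categories}\label{sec:Construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\Lambda$ is a nonempty directed partially ordered set without a maximal element, whose members are called \emph{levels}. For Theorem \ref{Thm:IntroPoset}, only $\Lambda=\mbN$ is needed. We fix a quiver $Q$ in which each arrow $a$ has been assigned a level $\ell(a)\in\Lambda$.

\subsection{The category}

\begin{Def}
An object $V$ of the category $\mcB$ consists of the following data.
\begin{enumerate}
\item For each vertex $p$, a direct system of vector spaces $(V(p,\lambda))_{\lambda\in\Lambda}$. For $\lambda\leq\mu$, the transition map $V(p,\lambda)\to V(p,\mu)$ is written $x\mapsto x_\mu$.
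\item For each arrow $a\colon p\to q$, linear maps
\begin{align*}
a^*&\colon V(q,\lambda)\to V(p,\lambda)\quad\text{for every }\lambda\in\Lambda,\\
a&\colon V(p,\lambda)\to V(q,\lambda)\quad\text{for }\lambda=\ell(a)\text{ only}.
\end{align*}
\end{enumerate}
No further relations are imposed. A morphism is a family of linear maps commuting with the transition maps and with all the maps $a^*$ and $a$.
\end{Def}

Thus $\mcB$ is the category of functors from a small category to $\Mod K$. It is a Grothendieck category, with kernels, cokernels, and direct sums formed componentwise. For $V\in\mcB$ and $\mu\in\Lambda$, we write $V^{\geq\mu}$ for the subobject that equals $V$ at the levels $\geq\mu$ and is zero at all other levels.

\begin{Def}
For a vertex $p$, define $M_p\in\mcB$ as follows. At every level $\lambda$, the space $M_p(q,\lambda)$ has as a basis all paths from $p$ to $q$. The transition maps are identities. The map $a$ sends a path $w$ to the path $wa$. The map $a^*$ sends a path of the form $wa$ to $w$, and all other paths to $0$.
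\end{Def}

Let $\mcC\subset\mcB$ be the full subcategory of subquotients of direct sums $\bigoplus_{i\in I}M_{p_i}$. It is closed under subobjects, quotients, and direct sums. Hence it is a Grothendieck category, generated by those quotients of a generator of $\mcB$ that lie in $\mcC$. For each vertex $p$, the functor
\[
S_p\colon\mcC\to\Mod K,\qquad S_p(V)=\varinjlim_{\lambda}V(p,\lambda),
\]
is exact and preserves direct sums. So Theorem \ref{Thm:Gabriel} applies to
\[
\mcX=\{V\in\mcC\mid S_p(V)=0\text{ for all }p\}.
\]

\begin{Def}
Put $\mcA_Q=\mcC/\mcX$ and $W_p=F(M_p)$, where $F\colon\mcC\to\mcA_Q$ is the canonical functor. The exact functor $\mcA_Q\to\Mod K$ induced by $S_p$ is again written $S_p$.
\end{Def}

Note that the paths from $p$ to $q$ form a basis of $S_q(W_p)$.

\begin{ex}
Let $\Lambda=\mbN$, and let $Q$ have two vertices $p,q$ and one arrow $a_n\colon p\to q$ of each level $n$. Let $L_n\subset M_p$ be generated by $e_p\in M_p(p,n)$. It is zero below level $n$, and for $m\geq n$ we have
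\[
L_n(p,m)=Ke_p,\qquad L_n(q,m)=Ka_n\oplus\cdots\oplus Ka_m.
\]
Above level $n$, only $a_n$ remains in $L_n/L_{n+1}$. So $W_p=F(L_0)\supset F(L_1)\supset\cdots$ is a filtration with all factors isomorphic to $W_q$, like the filtration of a discrete valuation ring by the powers of its maximal ideal.
\end{ex}

\subsection{Three lemmas on paths}

We say that a subobject $L\subset M_p$ \emph{contains $e_p$ at level $\lambda$} if $e_p\in L(p,\lambda)$. It then contains $e_p$ at all higher levels.

\begin{Lem}\label{Lem:Delete}
Every nonzero subobject $L$ of $M_p$ contains $e_p$ at some level. In particular, $S_p(L)\neq0$ and $F(L)\neq0$.
\end{Lem}

\begin{proof}
Take $0\neq x\in L(q,\lambda)$, and let $a_1\cdots a_l$ be a longest path occurring in $x$. The operator $a_l^*\cdots a_1^*$ sends this path to $e_p$ and kills every other path occurring in $x$.
\end{proof}

The second lemma produces the specializations.

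\begin{Lem}\label{Lem:Arrow}
Let $a\colon p\to q$ be an arrow, and suppose that $L\subset M_p$ contains $e_p$ at level $\ell(a)$. Then there are a subobject $L'\subset L$ and a morphism $L'\to M_q$ with nonzero kernel and nonzero image. In particular, some nonzero subobject of $W_q$ is a subquotient of $F(L)$.
\end{Lem}

\begin{proof}
Choose $\mu>\ell(a)$. Define $f\colon M_p^{\geq\mu}\to M_q$ at each level by sending a path of the form $aw$ to $w$, and every path not beginning with $a$ to $0$. This commutes with the transition maps. It commutes with each $b^*$: deleting the last arrow affects whether a path begins with $a$ only for the path $a$ itself, and $f(ab^*)=0=e_qb^*$. It commutes with appending an arrow $b$ at a level $\geq\mu$, because then $b\neq a$. So $f$ is a morphism.

At level $\mu$, the object $L'=L^{\geq\mu}$ contains both $e_p$ and $a$, and we have $f(e_p)=0$ and $f(a)=e_q$. The last assertion follows by applying $F$ and Lemma \ref{Lem:Delete}.
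\end{proof}

The third lemma excludes all unwanted atoms at once.

\begin{Lem}\label{Lem:Shortest}
If $V\in\mcC$ does not belong to $\mcX$, then a nonzero subobject of some $M_p$ embeds in $V$.
\end{Lem}

\begin{proof}
Write $V=L/N$ with $N\subset L\subset E=\bigoplus_{i\in I}M_{p_i}$. A nonzero element of $E(p,\lambda)$ involves finitely many paths, all ending at $p$. Its \emph{length} is the greatest of their lengths. Say that $x\in L(p,\lambda)$ \emph{survives} if $x_\mu\notin N$ for all $\mu\geq\lambda$. Surviving elements exist because $V\notin\mcX$. Among all of them, for all $p$ and $\lambda$, choose $x\in L(p,\lambda)$ of least length.

We have $xa^*\neq0$ for only finitely many arrows $a$. These elements $xa^*$ lie in $L$ and are shorter than $x$, so they do not survive. Since $\Lambda$ is directed and $a^*$ commutes with the transition maps of $E$, there is $\mu\geq\lambda$ such that
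\begin{equation}\label{eq:Killed}
x_\nu a^*\in N\qquad\text{for all $\nu\geq\mu$ and all arrows $a$ ending at $p$.}
\end{equation}
Define
\[
g\colon M_p^{\geq\mu}\to E/N,\qquad g(w)=xw+N,
\]
at each level $\geq\mu$, where $xw$ is obtained by appending the path $w$ to every path in $x$. Clearly $g$ commutes with the transition maps and with appending arrows. It also commutes with each $a^*$: on a nontrivial path $w$ we have $(xw)a^*=x(wa^*)$, and on $e_p$ we use \eqref{eq:Killed}. So $g$ is a morphism.

As $x$ survives, $\Ker g$ contains $e_p$ at no level. Hence $\Ker g=0$ by Lemma \ref{Lem:Delete}. The subobject $g^{-1}(V)$ of $M_p$ therefore embeds in $V$, and it is nonzero because it contains $e_p$ at level $\mu$.
\end{proof}

We record what the lemmas give in the quotient category.

\begin{Prop}\label{Prop:Basic}\leavevmode
\begin{enumerate}
\item\label{item:Uniform} $W_p$ is uniform, and $S_p(Y)\neq0$ for every nonzero subobject $Y$ of $W_p$.
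\item\label{item:Monoform} If $H\subset W_p$ and $\dim_K S_p(H)=1$, then $H$ is monoform.
\item\label{item:Enough} Every nonzero object of $\mcA_Q$ contains a copy of $F(L)$ for some vertex $p$ and some nonzero $L\subset M_p$.
\end{enumerate}
\end{Prop}

\begin{proof}
(\ref{item:Uniform}) By Theorem \ref{Thm:Gabriel} and Lemma \ref{Lem:Delete}, the nonzero subobjects of $W_p$ are the objects $F(L)$ with $0\neq L\subset M_p$, and $S_p$ is nonzero on them. Any two such $L$ contain $e_p$ at a common level, so their intersection is nonzero.

(\ref{item:Monoform}) If $0\neq Y\subset H$, then $S_p(H/Y)=0$ by (\ref{item:Uniform}) and the exactness of $S_p$. By (\ref{item:Uniform}) again, no nonzero subobject of $H$ embeds in $H/Y$.

(\ref{item:Enough}) Apply $F$ to Lemma \ref{Lem:Shortest}.
\end{proof}

\subsection{Partially ordered sets}

By the description of Kolmogorov Alexandroff spaces in section \ref{sec:Atom}, the next statement gives both parts of Theorem \ref{Thm:IntroPoset}.

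\begin{Thm}\label{Thm:Poset}
Let $P$ be a partially ordered set, with the upward closed subsets as open sets. Let $Q$ have vertex set $P$ and one arrow $p\to q$ of level $n$ for each $p<q$ and each $n\in\Lambda=\mbN$. Then $p\mapsto\overline{W_p}$ is a homeomorphism $P\to\ASpec\mcA_Q$.
\end{Thm}

\begin{proof}
The only path from $p$ to $p$ is $e_p$. So $W_p$ is monoform by Proposition \ref{Prop:Basic} (\ref{item:Monoform}), and the map is surjective by Proposition \ref{Prop:Basic} (\ref{item:Enough}). We claim that, for every nonzero subobject $Y$ of $W_p$,
\begin{equation}\label{eq:Support}
\overline{W_q}\in\ASupp Y\iff p\leq q.
\end{equation}
If $\overline{W_q}\in\ASupp Y$, then a nonzero subobject of $W_q$ is a subquotient of $W_p$. Hence $S_q(W_p)\neq0$ by Proposition \ref{Prop:Basic} (\ref{item:Uniform}), so there is a path from $p$ to $q$, and $p\leq q$. The converse is clear for $q=p$. If $p<q$, write $Y=F(L)$ with $L\subset M_p$. By Lemma \ref{Lem:Delete}, $L$ contains $e_p$ at some level $n$. Lemma \ref{Lem:Arrow}, applied to the arrow $p\to q$ of level $n$, gives $\overline{W_q}\in\ASupp Y$.

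By \eqref{eq:Support}, $\overline{W_p}=\overline{W_q}$ implies $p\leq q\leq p$. So the map is bijective, and we use it to identify $P$ with $\ASpec\mcA_Q$. Then $\ASupp W_p=\{q\mid p\leq q\}$, so every upward closed set is open. Any representative $H$ of $p$ contains a copy of a nonzero subobject of $W_p$, and hence $\ASupp H\supset\{q\mid p\leq q\}$ by \eqref{eq:Support}. So every open set is upward closed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological characterization of atom spectra}\label{sec:Topology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{Thm:IntroTD}. A $T_D$-space is Kolmogorov: if $U\ni p$ and $U\setminus\{p\}$ are open and $q\neq p$, then one of these two sets contains exactly one of $p$ and $q$. The necessity of the $T_D$ condition follows from the argument by which Kanda proves the Kolmogorov property (\cite[Propositions 2.14 and 3.5]{Kanda2}).

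\begin{Prop}\label{Prop:TD}
The atom spectrum of a Grothendieck category is a $T_D$-space.
\end{Prop}

\begin{proof}
Let $H$ be monoform. A monoform subquotient $L'/L$ of $H$ represents $\overline{H}$ if $L=0$, and by the definition of monoformness it does not if $L\neq0$. Hence
\[
\ASupp H\setminus\{\overline{H}\}=\bigcup_{0\neq L\subset H}\ASupp(H/L).
\]
Both this set and $\ASupp H$ are open.
\end{proof}

For the converse, we let the arrows of higher level end in smaller neighborhoods of their sources.

\begin{Thm}\label{Thm:TD}
Every $T_D$-space $X$ is homeomorphic to $\ASpec\mcA_Q$ for suitable $\Lambda$ and $Q$.
\end{Thm}

\begin{proof}
Let $\Lambda$ consist of the pairs $\lambda=(\mcU,n)$, where $\mcU$ is a finite set of open subsets of $X$ and $n\in\mbN$. With the componentwise order, it is directed and has no maximal element. We call the elements of $\mcU$ the \emph{members} of $\lambda$. Let $U_\lambda(p)$ be the intersection of the members of $\lambda$ that contain $p$, the empty intersection being $X$. This is an open neighborhood of $p$. Let $Q$ have vertex set $X$ and one arrow $p\to q$ of level $\lambda$ whenever $q\in U_\lambda(p)\setminus\{p\}$. Then:
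\begin{equation}\label{eq:Stay}
\text{an arrow of level $\geq\lambda$ that starts in a member of $\lambda$ ends in that member.}
\end{equation}

Define $L_{p,\lambda}\subset M_p$ as follows. At the levels $\geq\lambda$, it is spanned by the paths all of whose arrows have level $\geq\lambda$, and at the other levels it is zero. This is a subobject because an arrow is appended only at its own level. It contains $e_p$ at level $\lambda$. Put $H_{p,\lambda}=F(L_{p,\lambda})$.

Call $\lambda$ \emph{good for $p$} if it has members $U$ and $U\setminus\{p\}$ with $p\in U$. Since $X$ is a $T_D$-space, all sufficiently high levels are good for $p$. For such $\lambda$, a nontrivial path in $L_{p,\lambda}$ enters $U\setminus\{p\}$ with its first arrow and stays there by \eqref{eq:Stay}. Thus $S_p(H_{p,\lambda})=Ke_p$, and $H_{p,\lambda}$ is monoform by Proposition \ref{Prop:Basic} (\ref{item:Monoform}). As $W_p$ is uniform, the atom $\alpha_p=\overline{H_{p,\lambda}}$ does not depend on the good level $\lambda$, and every nonzero subobject of $W_p$ contains a representative of $\alpha_p$. By Proposition \ref{Prop:Basic} (\ref{item:Enough}), every atom is of the form $\alpha_p$.

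For every level $\lambda$, the following two statements hold.
\begin{enumerate}
\item[(a)] If $\alpha_q\in\ASupp H_{p,\lambda}$, then $q\in U_\lambda(p)$.
\item[(b)] If $q\in U_\lambda(p)$ and $L\subset M_p$ contains $e_p$ at level $\lambda$, then $\alpha_q\in\ASupp F(L)$.
\end{enumerate}
Indeed, in (a) we have $S_q(H_{p,\lambda})\neq0$ by Proposition \ref{Prop:Basic} (\ref{item:Uniform}). So some path from $p$ to $q$ uses only arrows of level $\geq\lambda$, and \eqref{eq:Stay} applies. Statement (b) is clear for $q=p$ and follows from Lemma \ref{Lem:Arrow} otherwise.

If $\alpha_p=\alpha_q$, then (a) shows that $p$ and $q$ have the same open neighborhoods, so $p=q$. Hence $p\mapsto\alpha_p$ is bijective. Let $U\subset X$ and $\Phi=\{\alpha_p\mid p\in U\}$.

Suppose that $U$ is open and $p\in U$. Choose $\lambda$ good for $p$ and having $U$ as a member. Then $\ASupp H_{p,\lambda}\subset\Phi$ by (a). So $\Phi$ is open.

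Suppose that $\Phi$ is open and $p\in U$. Choose a representative $H$ of $\alpha_p$ with $\ASupp H\subset\Phi$. It contains a copy of $F(L)$ for some nonzero $L\subset M_p$, and $L$ contains $e_p$ at some level $\lambda$ by Lemma \ref{Lem:Delete}. Then $U_\lambda(p)\subset U$ by (b). So $U$ is open.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example without atoms}\label{sec:Example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the two preceding theorems, paths of high level never return to their starting point. If they do return, the corresponding atom disappears. This gives a short proof of another result of Kanda.

\begin{Thm}[{Kanda \cite[Theorem 1.5]{Kanda2}}]
Some Grothendieck category has an indecomposable injective object but no atom.
\end{Thm}

\begin{proof}
Let $Q$ have one vertex $p$ and one loop of each level $n\in\mbN$. Since $W_p$ is uniform, its injective envelope in $\mcA_Q$ is indecomposable.

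Suppose that $\mcA_Q$ has a monoform object. By Proposition \ref{Prop:Basic} (\ref{item:Enough}), $F(L)$ is monoform for some nonzero $L\subset M_p$. Lemmas \ref{Lem:Delete} and \ref{Lem:Arrow} give $L'\subset L$ and $f\colon L'\to M_p$ such that $F(\Ker f)$ and $F(\Img f)$ are nonzero. As $W_p$ is uniform, $F(L')\cap F(\Img f)$ is nonzero. This subobject of $F(L')$ embeds in $F(\Img f)\cong F(L')/F(\Ker f)$, which contradicts the monoformness of $F(L')$.
\end{proof}

\end{document}
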